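\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathbb{M}}
\def\Ob{\mathcal{O}}
\def\K{\mathcal{K}}
\def\la{\lambda}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Leont'ev's problem on completely regular growth\\ and nonzero proximate orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In his work on Dirichlet series in convex domains, A.F.~Leont'ev asked whether an entire function of exponential type, with positive indicator and simple zeros, must have completely regular growth when its derivative is as large at the zeros as the indicator allows. We prove that it must. For a general nonzero proximate order $\rho(r)$, the same statement holds if, and only if, $\liminf_{r\to\infty}r^{\rho(r)-1}<\infty$. For exponential type and for orders less than~1, we find all the indicators, positive or not, for which it holds.
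\end{abstract}

\section{Introduction}

The expansion of holomorphic functions in Dirichlet series with complex exponents was developed by A.F.~Leont'ev~\cite{Leo72,Leo76}. One starts with a bounded convex domain $D$ containing the origin, and an entire function $L$ of exponential type whose conjugate diagram is $\overline D$, so that its indicator $h$ is positive. If the zeros $\la_n$ of $L$ are simple, a biorthogonal system assigns a series $\sum c_ne^{\la_nz}$ to each function holomorphic near $\overline D$. Leont'ev proved that all these functions are the sums of their series in $D$ exactly when two conditions hold:

\medskip
(*) \ $\displaystyle\liminf_{n\to\infty}\Big(\frac{\log|L'(\la_n)|}{|\la_n|}-h(\arg\la_n)\Big)\ge0$;

\smallskip
(**) there exist $c>0$ and $r_k\to\infty$ such that $|L(z)|\ge e^{c|z|}$ whenever $|z|=r_k$.

\medskip
\noindent
By Cauchy's estimates, (*) says that $L'$ is as large as possible at the zeros. Condition (**) is automatic if $L$ has completely regular growth in the sense of Levin and Pfluger. The question known as \emph{Leont'ev's problem} is whether (*) implies completely regular growth.

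The problem is tied to the theory of representing systems of exponentials, surveyed by Yu.F.~Korobeinik~\cite{Kor}. A.V.~Bratishchev~\cite{Bra} studied its version for proximate orders, where the answer may be negative. The closest results known to us are those of V.B.~Sherstyukov~\cite{She03,She06}, who gave an affirmative answer under additional assumptions, for instance when the lower indicator of $L$ is positive or trigonometrically convex. To the best of our knowledge, the problem has remained open without such assumptions.

The problem has a radial analogue in a result of J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl. Given a nondecreasing sequence $(m_p)_{p\ge0}$ of positive numbers tending to infinity, put $M_p=m_0\cdots m_{p-1}$, $\M=(M_p)_{p\ge0}$, $\nu(t)=\#\{p:m_p\le t\}$ and $M(t)=\sup_p\log(t^p/M_p)$.

\begin{theo}[\cite{JSS}, Th.\ 3.6]\label{thJSS}
The following are equivalent:
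\begin{enumerate}[(i)]
\item $M(m_p)/p=\log(m_p/M_p^{1/p})$ has a limit in $(0,\infty)$.
\item $(m_p)_{p\ge0}$ is regularly varying with positive index.
\item $\log M(t)/\log t$ is a nonzero proximate order.
\end{enumerate}
\end{theo}

If the $m_p$ are the moduli of the zeros of $L$ and $L(0)=1$, then $M(t)$ is the mean of $\log|L|$ on $|z|=t$. So, information about this mean at the moduli of the zeros alone forces these moduli to be regularly distributed. The idea in~\cite{JSS} is to read regularity from the defect $\nu(t)-\rho M(t)=tM'(t)-\rho M(t)$, and to control this defect at the points $m_p$. A similar quantity in the plane is $r\partial_ru-\rho u$, where $u$ is a limit of rescalings of $\log|L|$. We show that, under (*), its square is the rate of increase of a bounded energy, and this eventually forces it to vanish.

Theorem~\ref{thExp} answers Leont'ev's question in the affirmative, and so (**) can be dropped from his criterion (Corollary~\ref{coroDir}). The only exceptions in exponential type occur when the conjugate diagram is a segment. Theorem~\ref{thProx} determines all the nonzero proximate orders for which the answer is affirmative for positive indicators, and Theorem~\ref{thSmall} settles the case of order less than~1 for every indicator.

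The limit sets we use are due to V.S.~Azarin~\cite{Aza}. The energy identity is a version, for a right-hand side which may be a singular measure, of the monotonicity formula of G.S.~Weiss~\cite{Wei} for the obstacle problem. The way it is applied to limit sets is a familiar Lyapunov argument (see M.~Bena\"{\i}m~\cite{Ben}). The last section contains the examples showing that our conditions cannot be relaxed. We do not claim that each of them exhibits a new phenomenon: our contribution is the affirmative answer and the exact range of its validity.

\section{Preliminaries}

We fix here the notation and state the known facts that will be used.

\subsection{Proximate orders and indicators}

\begin{defi}
A \emph{nonzero proximate order} is a continuous, piecewise continuously differentiable function $\rho(r)$, defined for large $r$, such that $\rho(r)\to\rho\in(0,\infty)$ and $r\rho'(r)\log r\to0$ as $r\to\infty$.
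\end{defi}

We write $V(r)=r^{\rho(r)}$ and $\ell(r)=V(r)/r^\rho$. One has $rV'(r)/V(r)\to\rho$. Hence $V$ is eventually increasing, with an inverse $U$, and $V(tr)/V(t)\to r^\rho$ as $t\to\infty$, locally uniformly for $r>0$.

A continuous $2\pi$-periodic function $k$ is \emph{$\rho$-trigonometrically convex} if
$$\Delta_k:=\frac{k''+\rho^2k}{2\pi\rho}$$
is a nonnegative measure. This means that $r^\rho k(\theta)$ is subharmonic in $\C$, and its Riesz measure is then $d(r^\rho)\otimes\Delta_k$. Solutions of $k''+\rho^2k=0$ will be called \emph{sinusoids}. We will use the following classical property.

\medskip
(T) If a $\rho$-trigonometrically convex function vanishes at both ends of an interval of length less than $\pi/\rho$, then it is nonpositive on that interval.

\medskip
An entire function $L\not\equiv0$ is of \emph{finite type} if $\log|L(z)|\le CV(|z|)$ for large $|z|$. Its \emph{indicator}
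$$h(\theta)=\limsup_{r\to\infty}\frac{\log|L(re^{i\theta})|}{V(r)}$$
is $\rho$-trigonometrically convex, and we put $H(re^{i\theta})=r^\rho h(\theta)$. The function $L$ has \emph{completely regular growth} if $\log|L(re^{i\theta})|/V(r)\to h(\theta)$, uniformly in $\theta$, as $r\to\infty$ outside a set of zero relative measure (see~\cite{Lev}). The zeros $\la_1,\la_2,\dots$ are numbered by nondecreasing modulus, and $\nu(r)$ is the number of those in $|z|\le r$.

\begin{defi}
An entire function $L$ of finite type satisfies \emph{condition} (L) if its zeros are simple and, in case there are infinitely many,
$$\liminf_{n\to\infty}\Big(\frac{\log|L'(\la_n)|}{V(|\la_n|)}-h(\arg\la_n)\Big)\ge0.$$
\end{defi}

Dividing by a constant or by $z$ affects none of these notions, so we always assume $L(0)=1$. When $\rho$ is an integer, we denote by $\gamma$ the coefficient of $z^\rho$ in $\log L$, and put
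$$S(r)=\gamma+\frac1\rho\sum_{|\la_n|\le r}\la_n^{-\rho}.$$

\begin{theo}[Lindel\"of, see \cite{Lev}, Ch.\ I]\label{thLin}
Let $(\la_n)$ be a sequence in $\C\setminus\{0\}$ with $\nu(r)=O(V(r))$, and let $P$ be its Weierstrass product of genus $\lfloor\rho\rfloor$. If $\rho\notin\N$, then $P$ is of finite type. If $\rho\in\N$ and $S(r)=O(\ell(r))$, then $e^{\gamma z^\rho}P(z)$ is of finite type.
\end{theo}

\subsection{Limit sets}

For $L$ of finite type, $t$ large and $\sigma\in\R$, we write
$$u_t(z)=\frac{\log|L(tz)|}{V(t)},\qquad T_\sigma u(z)=e^{-\rho\sigma}u(e^\sigma z).$$
Convergence of subharmonic functions is understood in $L^1_\loc(\C)$, and $t_j$ always tends to infinity. The \emph{limit set} $\Fr(L)$ consists of the subharmonic limits of sequences $(u_{t_j})$, called \emph{limit functions}.

\begin{theo}[\cite{Aza}, Ch.\ 3]\label{thAza}
\begin{enumerate}[(i)]
\item Every sequence $(u_{t_j})$ has a convergent subsequence, and $\Fr(L)$ is compact and connected.
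\item If $u_{t_j}\to u$ and $\sigma_j\to\sigma$, then $u_{t_je^{\sigma_j}}\to T_\sigma u$.
\item Every limit function vanishes at $0$, and $H=\sup\{u:u\in\Fr(L)\}$.
\item $L$ has completely regular growth if, and only if, $\Fr(L)=\{H\}$.
\end{enumerate}
\end{theo}

If $u_{t_j}\to u$, the Riesz measures $V(t_j)^{-1}\sum_n\delta_{\la_n/t_j}$ converge weakly to the Riesz measure $\mu_u$ of $u$. Moreover, Hartogs' lemma \cite[Th.\ 3.2.13]{Hor} gives $\limsup_j\max_Ku_{t_j}\le\max_Ku$ for every compact set $K$.

\begin{lemma}\label{lemHarm}
Let $u\in\Fr(L)$.
\begin{enumerate}[(i)]
\item If $\mu_u$ is also the Riesz measure of $u^*=r^\rho k(\theta)$, then $u=u^*$ when $\rho\notin\N$, and $u=u^*+\re(az^\rho)$ for some $a\in\C$ when $\rho\in\N$.
\item If $\rho\in\N$ and $u_{t_j}\to u$, then along a subsequence, for almost every $r>0$,
\begin{equation}\label{eqFourier}
\lim_{j\to\infty}\frac{r^\rho S(t_jr)}{\ell(t_j)}=\frac1\pi\int_0^{2\pi}u(re^{i\theta})e^{-i\rho\theta}\,d\theta+\frac1\rho\int_{|z|\le r}\Big(\frac{\bar z}{r}\Big)^\rho d\mu_u(z).
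\end{equation}
\item If $\rho=1$, $\nu(r)=o(V(r))$ and $u_{t_j}\to u$, then $S(t_j)/\ell(t_j)$ tends to some $a\in\C$, and $u(z)=\re(az)$. In particular, $S(r)=O(\ell(r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The harmonic function $u-u^*$ vanishes at $0$ and is at most $C|z|^\rho$ in $\C$. So, its Taylor coefficients satisfy $|c_p|r^p\le C'r^\rho$ for every $r>0$, and $c_p=0$ unless $p=\rho$.

(ii) The Fourier coefficients of $\log|L|$ are given by the classical formula (see~\cite{RT})
$$\frac1\pi\int_0^{2\pi}\log|L(re^{i\theta})|e^{-i\rho\theta}\,d\theta=r^\rho S(r)-\frac1\rho\sum_{|\la_n|\le r}\Big(\frac{\bar\la_n}{r}\Big)^\rho.$$
We replace $r$ by $t_jr$ and divide by $V(t_j)$. A subsequence of $(u_{t_j})$ converges in $L^1$ on almost every circle $|z|=r$, and only countably many of these circles carry mass for $\mu_u$.

(iii) Here $\mu_u=0$, so $u=\re(az)$ by (i). For $1\le r\le2$ we have $|S(t_jr)-S(t_j)|\le\nu(2t_j)/t_j=o(\ell(t_j))$. By~\eqref{eqFourier}, every subsequence of $S(t_j)/\ell(t_j)$ has a further subsequence tending to $a$.
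\end{proof}

\section{Limit functions under Leont'ev's condition}

In this section the nonzero proximate order and the indicator $h$ are arbitrary.

\subsection{An obstacle problem}

\begin{defi}
We denote by $\Ob(h)$ the class of subharmonic functions $u$ in $\C$ such that $u(0)=0$, $u\le H$, and $u=H$ on $\supp\mu_u$. We denote by $\K(h)$ the set of functions $k$ such that $r^\rho k(\theta)$ belongs to $\Ob(h)$.
\end{defi}

Note that $H\in\Ob(h)$, and that each $T_\sigma$ maps $\Ob(h)$ into itself.

\begin{prop}\label{propContact}
Let $L$ satisfy (L). If $u_{t_j}\to u$ and $\la_{n_j}/t_j\to z_0\ne0$, then $u(z_0)=H(z_0)$. Consequently, $\Fr(L)\subseteq\Ob(h)$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Cauchy's estimate gives
$$\varepsilon t_j|L'(\la_{n_j})|\le\max\{|L(z)|:|z-\la_{n_j}|\le\varepsilon t_j\}.$$
By (L) and Hartogs' lemma, $H(z_0)\le\max\{u(z):|z-z_0|\le2\varepsilon\}$. Since $u$ is upper semicontinuous, letting $\varepsilon\to0$ yields $H(z_0)\le u(z_0)$. The opposite inequality is part of Theorem~\ref{thAza}(iii). Finally, by the weak convergence of the Riesz measures, every nonzero point of $\supp\mu_u$ is a limit of points $\la_{n_j}/t_j$.
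\end{proof}

\begin{lemma}\label{lemDiff}
The functions in $\Ob(h)$ are continuous and belong to the Sobolev space $W^{1,2}_\loc(\C)$. If $u,v\in\Ob(h)$, then $(u-v)^+$ is subharmonic. Moreover, whenever $K$ and $K'$ are compact and $K$ lies in the interior of $K'$,
\begin{equation}\label{eqCacc}
\max_K|u-v|+\|\nabla(u-v)\|_{L^2(K)}\le C_{K,K'}\|u-v\|_{L^1(K')}.
\end{equation}
\end{lemma}

\begin{proof}
The restriction of $u$ to $\supp\mu_u$ is continuous, so $u$ is continuous by the continuity principle for potentials \cite[Th.\ 3.1.3]{Ran}. Locally bounded subharmonic functions belong to $W^{1,2}_\loc$.

On the open set $\{u>v\}$ we have $v<H$, so $v$ is harmonic and $u-v$ is subharmonic there. Hence $(u-v)^+$ is subharmonic in $\C$, and so is $g=|u-v|$. The sub-mean value inequality bounds $g$ near $K$ by a multiple of $\|g\|_{L^1(K')}$. Caccioppoli's inequality $\|\chi\nabla g\|_{L^2}\le2\|g\nabla\chi\|_{L^2}$, with a cut-off function $\chi$, completes the proof, since $|\nabla g|=|\nabla(u-v)|$ almost everywhere.
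\end{proof}

\subsection{A monotone energy}

Given $u\in\Ob(h)$, we consider on the cylinder $\R\times(\R/2\pi\mathbb Z)$ the function
$$w(s,\theta)=e^{-\rho s}u(e^{s+i\theta}),$$
and we define
$$e_u(s)=\int_0^{2\pi}\big(w_\theta^2-w_s^2-\rho^2w^2\big)\,d\theta.$$
If $u=r^\rho k(\theta)$, this is the constant $E(k):=\int_0^{2\pi}(k'^2-\rho^2k^2)\,d\theta$. Observe that for the radial function $M(|z|)$ one would have $w_s=t^{-\rho}(\nu(t)-\rho M(t))$ at $t=e^s$, which is the defect mentioned in the introduction.

\begin{prop}\label{propWeiss}
For every $u\in\Ob(h)$ one has, in the sense of distributions,
$$e_u'(s)=4\rho\int_0^{2\pi}w_s^2\,d\theta.$$
\end{prop}

\begin{proof}
The distribution $\mu=w_{ss}+2\rho w_s+\rho^2w+w_{\theta\theta}$ is a nonnegative measure. We have $w\le h$ everywhere and $w=h$ on $\supp\mu$. By mollification, for every continuous $\psi\in W^{1,2}$ with compact support,
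$$\int\psi\,d\mu=B(\psi):=\iint\big(-w_s\psi_s-w_\theta\psi_\theta+2\rho w_s\psi+\rho^2w\psi\big)\,ds\,d\theta.$$

Put $D_\varepsilon(s,\theta)=(w(s+\varepsilon,\theta)-w(s,\theta))/\varepsilon$. As $\varepsilon\to0$, these quotients are bounded in $L^2_\loc$, because $w\in W^{1,2}_\loc$. By~\eqref{eqCacc}, applied to $T_\varepsilon u$ and $u$ on annuli, they are also bounded in $W^{1,2}_\loc$. Hence $w_s\in W^{1,2}_\loc$, and $D_\varepsilon\to w_s$ weakly in this space.

On $\supp\mu$ we have $w(s+\varepsilon,\theta)\le h(\theta)=w(s,\theta)$. So, for every smooth $\varphi=\varphi(s)\ge0$ with compact support, $B(\varphi D_\varepsilon)\le0$ if $\varepsilon>0$, and $B(\varphi D_\varepsilon)\ge0$ if $\varepsilon<0$. In the limit we get $B(\varphi w_s)=0$. Integrating by parts in $s$, this reads
$$\frac12\iint\varphi'\big(w_\theta^2-w_s^2-\rho^2w^2\big)\,ds\,d\theta+2\rho\iint\varphi\,w_s^2\,ds\,d\theta=0.$$
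Every test function is a difference of two nonnegative ones, so the statement follows.
\end{proof}

The energy is monotone only for limit functions, and $L$ itself could in principle lose energy slowly. The next result excludes this possibility.

\begin{theo}\label{thHomog}
Let $L$ satisfy (L), and suppose that the set $E(\K(h))\subset\R$ has empty interior. Then every limit function of $L$ has the form $r^\rho k(\theta)$, with $k\in\K(h)$.
\end{theo}

\begin{proof}
By Proposition~\ref{propContact} and~\eqref{eqCacc}, the topologies of $L^1_\loc$ and $W^{1,2}_\loc$ agree on $\Fr(L)$. This set is compact and invariant under every $T_\sigma$, so $\int_s^{s+1}|e_u|$ is bounded uniformly for $s\in\R$ and $u\in\Fr(L)$. Therefore
$$W(u)=\frac1{\sqrt\pi}\int_\R e^{-s^2}e_u(s)\,ds$$
is continuous on $\Fr(L)$. Since $e_{T_\sigma u}(s)=e_u(s+\sigma)$, Proposition~\ref{propWeiss} gives the following alternative:
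\begin{equation}\label{eqAlt}
\text{either $W(T_\sigma u)>W(u)$ for every $\sigma>0$, or $u=r^\rho k(\theta)$ and $W(u)=E(k)$.}
\end{equation}

Extend $W$ continuously to $L^1_\loc(\C)$ by Tietze's theorem, and put $\Phi(\sigma)=W(u_{e^\sigma})$. This function is continuous, and its set of limit points at infinity is $W(\Fr(L))$. Suppose it has no limit. We may then choose $c\notin E(\K(h))$ and $c'$ with
$$\liminf_{\sigma\to\infty}\Phi(\sigma)<c'<c<\limsup_{\sigma\to\infty}\Phi(\sigma).$$
There are $\sigma_j<\sigma_j'$, tending to infinity, such that $\Phi(\sigma_j)=c$, $\Phi(\sigma_j')=c'$, and $\Phi\le c$ on $[\sigma_j,\sigma_j']$. We may assume that $u_{e^{\sigma_j}}\to u$, so that $W(u)=c$.

No subsequence of $\sigma_j'-\sigma_j$ tends to $0$, for Theorem~\ref{thAza}(ii) would then give $c'=c$. So, there is $\eta>0$ with $\Phi(\sigma_j+\eta)\le c$ for all $j$, and in the limit $W(T_\eta u)\le W(u)$. By~\eqref{eqAlt} we get $c\in E(\K(h))$, a contradiction.

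Hence $W$ is constant on $\Fr(L)$, and the second case of~\eqref{eqAlt} holds for every limit function.
\end{proof}

\begin{coro}\label{coroCount}
If $L$ satisfies (L) and $\K(h)$ is at most countable, then $L$ has completely regular growth.
\end{coro}

\begin{proof}
The metric space $\Fr(L)$ is connected and at most countable, so it is a single point. This point is $H$, by Theorem~\ref{thAza}(iii).
\end{proof}

\section{Proximate orders and indicators that force regular growth}

\subsection{Homogeneous solutions}

\begin{defi}
The function $h$ is \emph{resonant} if there exists $\alpha\in\R$ such that $\Delta_h$ has atoms at $\alpha$ and $\alpha+\pi/\rho$, and no mass between them.
\end{defi}

In that case $h(\alpha+\pi/\rho)=-h(\alpha)$, so a positive indicator is never resonant.

\begin{prop}\label{propClass}
Suppose that $h$ is not resonant.
\begin{enumerate}[(i)]
\item If $\rho<1$, then $\K(h)$ has at most three elements.
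\item If $\rho=1$, then every element of $\K(h)$ other than $h$ is a sinusoid.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\in\K(h)$, with $k\ne h$ and $\Delta_k\ne0$. By Lemma~\ref{lemDiff}, the function $v=h-k\ge0$ is $\rho$-trigonometrically convex. It vanishes on the nonempty set $\supp\Delta_k$. Let $I=(\alpha,\beta)$ be a component of $\{v>0\}$. Then $k$ is a sinusoid on $I$, and $|I|\ge\pi/\rho$ by (T).

Suppose $|I|=\pi/\rho$. Two integrations by parts give $\int_I\sin(\rho(\theta-\alpha))\,d\Delta_v(\theta)=0$, so $v$ is a positive multiple of $\sin(\rho(\theta-\alpha))$ on $I$. As $v\ge0$, the measure $\Delta_v$ has atoms at $\alpha$ and $\beta$. Since $\Delta_h=\Delta_k+\Delta_v$, the function $h$ would be resonant. Therefore
\begin{equation}\label{eqLong}
\text{$k<h$, and $k$ is a sinusoid, on an interval of length greater than $\pi/\rho$.}
\end{equation}

(i) For $\rho<1$, the equality $\Delta_k=0$ means $k=0$. So, it suffices to see that two elements $k_1,k_2$ of $\K(h)\setminus\{0,h\}$ coincide. The functions $(k_1-k_2)^+$ and $(k_2-k_1)^+$ are $\rho$-trigonometrically convex and positive on disjoint sets. If neither vanished identically, each set would contain an arc of length at least $\pi/\rho>\pi$, by (T). So we may assume $k_1\le k_2$.

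On the interval given by~\eqref{eqLong} for $k_2$, both functions are less than $h$. Thus $k_2-k_1$ is a nonnegative sinusoid on an interval longer than $\pi/\rho$, and it vanishes there. The complementary arc is shorter than $\pi/\rho$, and (T) gives $k_2\le k_1$ on it.

(ii) Let $k$ be as at the beginning of the proof, and let $k_0$ be the sinusoid which agrees with $k$ on the interval in~\eqref{eqLong}. The complementary arc is shorter than $\pi$, so $k\le k_0$ everywhere by (T). Then the total mass of $\Delta_k$ is $\frac1{2\pi}\int_0^{2\pi}(k-k_0)\le0$, which contradicts $\Delta_k\ne0$.
\end{proof}

For $\rho=1$, it remains to consider functions whose zeros are too sparse to be seen in the limit set. Here we argue directly on the sequence of zeros.

\begin{prop}\label{propSparse}
Let $\rho=1$ and $\liminf_{r\to\infty}\ell(r)<\infty$. If $L$ satisfies (L) and $h>0$, then some limit function of $L$ is not harmonic.
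\end{prop}

\begin{proof}
Suppose that all of them are harmonic. Then $\nu(r)=o(V(r))$, so Lemma~\ref{lemHarm}(iii) applies and $|S(r)|\le C\ell(r)$ for large $r$. Put $c=\min h>0$.

Assume first that there are infinitely many zeros, and write $S_n=\gamma+\sum_{m\le n}1/\la_m$. We have
$$|S_{n-1}-S(|\la_n|)|\le\frac{\nu(|\la_n|)}{|\la_n|}=o(\ell(|\la_n|)).$$
Take any subsequence along which $u_{|\la_n|}\to\re(az)$ and $\la_n/|\la_n|\to z_0$. Along it, $S_{n-1}/\ell(|\la_n|)\to a$, and $\re(az_0)=H(z_0)\ge c$ by Proposition~\ref{propContact}. It follows that $\re(S_{n-1}\la_n)\ge\frac c2V(|\la_n|)$ for all large $n$, and so
\begin{equation}\label{eqStep}
|S_n|^2\ge|S_{n-1}|^2+\frac{2\re(S_{n-1}\la_n)}{|\la_n|^2}\ge|S_{n-1}|^2+c\,\frac{\ell(|\la_n|)}{|\la_n|}.
\end{equation}
Hence $|S_n|$ is eventually strictly increasing. It is bounded, because $|S_{\nu(r)}|\le C\ell(r)$ and $\liminf\ell<\infty$. Moreover, $\ell(|\la_n|)\ge|S(|\la_n|)|/C$ stays away from $0$. Summing~\eqref{eqStep}, we obtain $\sum1/|\la_n|<\infty$, so $S(r)$ has a limit $S_\infty\ne0$.

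If there are finitely many zeros, $S(r)$ is eventually equal to a constant $S_\infty$. In both cases, Lemma~\ref{lemHarm}(iii) shows that every limit function is a nonnegative multiple of $\re(S_\infty z)$. All of them vanish on a common line through the origin, and then so does $H$. This contradicts $h>0$.
\end{proof}

\subsection{Characterizations}

The implications (a) $\Rightarrow$ (b) in the next three theorems rest on the examples of Section~\ref{secExamples}.

\begin{theo}\label{thSmall}
Let $\rho(r)$ be a nonzero proximate order with $\rho<1$, and let $h$ be $\rho$-trigonometrically convex. The following are equivalent:
\begin{enumerate}[(a)]
\item Every entire function with indicator $h$ satisfying (L) has completely regular growth.
\item $h$ is not resonant.
\end{enumerate}
\end{theo}

\begin{proof}
(b) $\Rightarrow$ (a) Combine Proposition~\ref{propClass}(i) and Corollary~\ref{coroCount}.

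(a) $\Rightarrow$ (b) See Example~\ref{exRes}.
\end{proof}

\begin{theo}\label{thProx}
Let $\rho(r)$ be a nonzero proximate order. The following are equivalent:
\begin{enumerate}[(a)]
\item Every entire function with positive indicator satisfying (L) has completely regular growth.
\item $\liminf_{r\to\infty}V(r)/r<\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
(b) $\Rightarrow$ (a) Condition (b) implies $\rho\le1$, and the case $\rho<1$ follows from Theorem~\ref{thSmall}. Let $\rho=1$. Since $E$ vanishes on sinusoids, Proposition~\ref{propClass}(ii) gives $E(\K(h))\subseteq\{0,E(h)\}$. By Theorem~\ref{thHomog}, every limit function is either $H$ or harmonic.

The harmonic functions form a closed set, which does not contain $H$ because $h>0$. As $\Fr(L)$ is connected, either it equals $\{H\}$ or it consists of harmonic functions. Proposition~\ref{propSparse} rules out the second possibility.

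(a) $\Rightarrow$ (b) If (b) fails, then either $\rho>1$, or $\rho=1$ and $\ell(r)\to\infty$. See Examples~\ref{exRot} and~\ref{exOne}.
\end{proof}

We now take $V(r)=r$, so that (L) becomes (*).

\begin{theo}\label{thExp}
Let $K\subset\C$ be a nonempty compact convex set. The following are equivalent:
\begin{enumerate}[(a)]
\item Every entire function of exponential type with conjugate diagram $K$, simple zeros and property (*) has completely regular growth.
\item $K$ is not a segment of positive length.
\end{enumerate}
In particular, Leont'ev's problem has an affirmative answer.
\end{theo}

\begin{proof}
Replacing $L(z)$ by $e^{az}L(bz)$, $b\ne0$, preserves both (*) and completely regular growth, and it replaces $K$ by $a+bK$.

(b) $\Rightarrow$ (a) If $K$ has interior points, we may assume that $0$ is one of them. Then $h>0$, and Theorem~\ref{thProx} applies. Otherwise we may assume $K=\{0\}$. Then every limit function is nonpositive and vanishes at $0$, so $\Fr(L)=\{0\}$.

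(a) $\Rightarrow$ (b) It suffices to consider $K=[-1,1]$, for which see Example~\ref{exSeg}.
\end{proof}

\begin{coro}\label{coroDir}
Let $L$ be of exponential type, with $L(0)=1$, positive indicator, simple zeros and property (*). Then:
\begin{enumerate}[(i)]
\item Condition (**) holds. So, (*) alone is necessary and sufficient in Leont'ev's expansion theorem.
\item $\displaystyle\frac1{L(z)}=\sum_n\frac1{L'(\la_n)(z-\la_n)}$ for every $z$ which is not a zero of $L$.
\item The sequence $m_p=|\la_{p+1}|$ satisfies the conditions in Theorem~\ref{thJSS}.
\end{enumerate}
\end{coro}

\begin{proof}
Statement (i) holds for any $0<c<\min h$, by the definition of completely regular growth. For (ii), apply the residue theorem on the circles in (**); the series converges absolutely by (*). Finally, $\Fr(L)=\{H\}$ gives $\nu(t)\sim dt$, where $d>0$ is the total mass of $\Delta_h$. Hence $M(t)=\int_0^t\nu(x)\,dx/x\sim dt$ and $m_p\sim p/d$, so $M(m_p)/p\to1$.
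\end{proof}

\section{Functions of irregular growth defined from proximate orders}\label{secExamples}

All our examples are products as in Theorem~\ref{thLin}. Condition (L) will be checked by means of the following partial converse to Proposition~\ref{propContact}.

\begin{lemma}\label{lemSep}
Let $L$ be of finite type, with simple zeros such that $V(|\la_{n+1}|)-V(|\la_n|)\ge c>0$ for large $n$. Suppose that $u(z_0)=H(z_0)$ whenever $u_{|\la_n|}\to u$ and $\la_n/|\la_n|\to z_0$ along a subsequence. Then $L$ satisfies (L).
\end{lemma}

\begin{proof}
It suffices to argue along such a subsequence. Let $0<\eta<1/2$, $t=|\la_n|$ and $R=\eta t$. We have $V'\le CV(t)/t$ on $[t/2,3t/2]$. So, the zeros $\la_m$ in the disc $|z-\la_n|\le R$ satisfy $|\la_m-\la_n|\ge c_1|m-n|\,t/V(t)$, with $c_1>0$ independent of $\eta$ and $n$. Hence
$$\sum_{m\ne n}\log^+\frac R{|\la_m-\la_n|}\le2\sum_{j\ge1}\log^+\frac{\eta V(t)}{c_1j}\le\frac{2\eta}{c_1}V(t).$$
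We apply Jensen's formula to $L(z)/(z-\la_n)$. Since the mean of $\log|L|$ on a circle is at least its mean on the enclosed disc, we get
$$\log|L'(\la_n)|\ge\frac1{\pi R^2}\int_{|z-\la_n|\le R}\log|L|\,dx\,dy-\log R-\frac{2\eta}{c_1}V(t).$$
After division by $V(t)$, the first term on the right tends to the mean of $u$ on the disc $|z-z_0|\le\eta$. This mean is at least $u(z_0)=H(z_0)$. It remains to let $\eta\to0$.
\end{proof}

As in \cite[Prop.\ 4.13]{JSS}, we obtain regularly varying moduli by inverting $V$. For $d>0$ and large $n$, put $r_n=U(n/d)$, and let $x_n$ be the fractional part of $n\sqrt2$. Let $\Theta:[0,1)\to\R$ be bounded and piecewise monotone, and let $\pi_\Theta$ be the image of Lebesgue measure under $\Theta$. By Weyl's equidistribution theorem, the points $\la_n=r_ne^{i\Theta(x_n)}$ satisfy
\begin{equation}\label{eqWeyl}
\frac1{V(t)}\sum_n\delta_{\la_n/t}\longrightarrow d(r^\rho)\otimes(d\,\pi_\Theta)\quad\text{weakly, as }t\to\infty.
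\end{equation}
We will let the angular distribution drift with $\psi(r)=\log\log r$. Note that $\psi(tr)-\psi(t)\to0$ as $t\to\infty$, locally uniformly for $r>0$.

\begin{exam}\label{exRes}
Let $\rho<1$, and let $h$ be resonant, with atoms at $\alpha$ and $\beta=\alpha+\pi/\rho$. Define $v(\theta)=\sin(\rho(\theta-\alpha))$ on $[\alpha,\beta]$, and $v=0$ on the rest of the circle. Then $\Delta_v=(\delta_\alpha+\delta_\beta)/(2\pi)$, and $v=0$ on $\supp\Delta_h$.

Let $d$ be the total mass of $\Delta_h$, and fix $\varepsilon>0$ with $d\varepsilon(\delta_\alpha+\delta_\beta)\le\Delta_h$. Choose $\Theta$, with values in $\supp\Delta_h$, such that $d\,\pi_\Theta=\Delta_h$, $\Theta=\alpha$ on $[0,\varepsilon)$ and $\Theta=\beta$ on $[\varepsilon,2\varepsilon)$. From the points $r_ne^{i\Theta(x_n)}$ we delete those for which
$$x_n\in[0,\varepsilon_n)\cup[\varepsilon,\varepsilon+\varepsilon_n),\qquad\varepsilon_n=\varepsilon\sin^2\psi(r_n).$$
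Let $L$ be the product over the remaining points. By~\eqref{eqWeyl} and Lemma~\ref{lemHarm}(i),
$$\Fr(L)=\{r^\rho(h-2\pi d\sigma v):0\le\sigma\le\varepsilon\}.$$
So, $L$ has indicator $h$ and its growth is not completely regular. All the limit functions agree with $H$ in the directions of $\supp\Delta_h$, and Lemma~\ref{lemSep} gives (L).
\end{exam}

The next example resembles the spiralling free boundaries found by I.~Blank~\cite{Bla} for the obstacle problem.

\begin{exam}\label{exRot}
Let $\rho>1$ and $\alpha=\pi-\pi/\rho$. Define
$$k(\theta)=1\ \text{ for }|\theta|\le\alpha,\qquad k(\theta)=-\cos(\rho(\theta-\pi))\ \text{ for }|\theta-\pi|\le\pi/\rho.$$
This function is of class $C^1$ and $k\le1$. The measure $\Delta_k$ is uniformly distributed on $[-\alpha,\alpha]$, with total mass $d=\rho-1$. We take the zeros
$$\la_n=r_n\exp\big(i\psi(r_n)+i\alpha(2x_n-1)\big).$$
If $\psi(t_j)\to\psi_0$ modulo $2\pi$, then by~\eqref{eqWeyl} the rescaled counting measures tend to the Riesz measure of $u^*=r^\rho k(\theta-\psi_0)$. For $\rho\notin\N$, Lemma~\ref{lemHarm}(i) shows that the corresponding product satisfies $u_{t_j}\to u^*$.

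For $\rho\in\N$ we add a few zeros, so that $S(r)$ follows the function
$$\tau(r)=b\,\ell(r)e^{-i\rho\psi(r)},\qquad b=\frac1\pi\int_0^{2\pi}k(\theta)e^{-i\rho\theta}\,d\theta.$$
Since $\int_{-\alpha}^\alpha e^{-i\rho\theta}d\theta=0$, we have, uniformly for $r\le r'\le er$,
\begin{equation}\label{eqDrift}
\sum_{r<r_n\le r'}\la_n^{-\rho}=o(\ell(r)),\qquad\tau(r')-\tau(r)=o(\ell(r)).
\end{equation}
Put $R_j=e^j$, discard the zeros in $|z|\le R_{j_0}$ for a large $j_0$, and set $\gamma=\tau(R_{j_0})$. Suppose the zeros in $|z|\le R_j$ have been chosen, and let $\xi_j=\tau(R_j)-S(R_j)$. As $2\alpha\rho\ge2\pi$, there is an argument in $\psi(R_j)+[-\alpha,\alpha]$ for which $z^{-\rho}$ points in the direction of $\xi_j$. We add zeros with this argument and with the successive moduli $U((n+\frac12)/d)$ lying in $(R_j,R_{j+1}]$. We stop as soon as their contribution to $S$ has modulus at least $|\xi_j|$.

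All these moduli together would contribute at least $c\,\ell(R_j)$, for a fixed $c>0$, so the step is possible if $|\xi_j|\le c\,\ell(R_j)$. The excess is at most $R_j^{-\rho}=o(\ell(R_j))$. By~\eqref{eqDrift} we get $|\xi_{j+1}|\le\eta_j\ell(R_{j+1})$, where $\eta_j\to0$ does not depend on the previous choices. Thus, for $j_0$ large the process never fails. It adds $o(V(R_j))$ zeros at step $j$, which leaves the limit measures unchanged, and it gives $S(r)=\tau(r)+o(\ell(r))$.

The resulting function is of finite type by Theorem~\ref{thLin}, and any limit of $(u_{t_j})$ has the form $u^*+\re(az^\rho)$. In~\eqref{eqFourier}, the left-hand side is $be^{-i\rho\psi_0}r^\rho$ and the right-hand side is $(be^{-i\rho\psi_0}+a)r^\rho$. So $a=0$.

In either case $\Fr(L)=\{r^\rho k(\theta-\psi_0):\psi_0\in\R\}$. Hence $h\equiv1$ and the growth is not completely regular. In the situation of Lemma~\ref{lemSep} we have $|\arg z_0-\psi_0|\le\alpha$, so $u(z_0)=1$ and (L) holds.
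\end{exam}

\begin{exam}\label{exOne}
Let $\rho=1$ and $\ell(r)\to\infty$. The function $\ell_*(r)=\min_{x\ge r}\ell(x)$ is nondecreasing and tends to infinity. It is locally Lipschitz, with $\ell_*'\le|\ell'|$ almost everywhere, and it is locally constant where $\ell_*<\ell$. For a large $R$ put
$$N(r)=\int_R^rx\,\ell_*'(x)\,dx,$$
and let now $r_n$ be the least $r$ with $N(r)=n$. Then $\ell_*(r_n)=\ell(r_n)$. Since $N'\le r|\ell'|=o(V')$, we have $N(r)=o(V(r))$ and $V(r_{n+1})-V(r_n)\to\infty$. Also,
$$\sum_{r_n\le r}\frac1{r_n}=\ell_*(r)+O(1).$$

Put $A_n=\sum_{m\le n}1/r_m$, $\phi_n=\psi(e+A_n)$, $\la_n=r_ne^{-i\phi_n}$ and $\gamma=0$. Then $|S(r)|\le\ell(r)+O(1)$. As $\psi$ is asymptotically constant on $[\eta A_n,e+A_n]$ for each $\eta>0$,
$$S(r_n)=\sum_{m\le n}e^{i\phi_m}(A_m-A_{m-1})=(e^{i\phi_n}+o(1))\,\ell(r_n).$$
By Theorem~\ref{thLin} and Lemma~\ref{lemHarm}(iii), all the limit functions have the form $\re(az)$ with $|a|\le1$. Every $a$ with $|a|=1$ occurs, because $\phi_n\to\infty$ and $\phi_{n+1}-\phi_n\to0$. So $h\equiv1$ and the growth is not completely regular. In the situation of Lemma~\ref{lemSep} we have $|a|=1$ and $z_0=\bar a$, so (L) holds.
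\end{exam}

\begin{exam}\label{exSeg}
Let $V(r)=r$. For large $n$, define
$$\frac1{\la_n}=\frac{\varepsilon_n+(-1)^ni}{n\log n},\qquad\varepsilon_n=\frac{\cos(\log\log\log n)}{\log\log n}.$$
Then $\nu(r)=o(r)$ and $|\la_{n+1}|-|\la_n|\to\infty$. Comparing the sum with an integral, we see that $S(|\la_n|)=\sin(\log\log\log n)+o(1)$ for a suitable $\gamma$. Hence
$$\Fr(L)=\{a\re z:-1\le a\le1\}.$$
The conjugate diagram is $[-1,1]$, and the growth is not completely regular. The points $\la_n/|\la_n|$ accumulate only at $\pm i$, where $H$ and all the limit functions vanish. By Lemma~\ref{lemSep}, (*) holds.
\end{exam}

\begin{rema}
Example~\ref{exOne} shows that the answer depends on the proximate order and not only on its limit: it is affirmative for $V(r)=r$ and negative for $V(r)=r\log r$. When $\rho>1$, Corollary~\ref{coroCount} gives a sufficient condition on $h$, but we have not determined all the indicators for which (L) implies completely regular growth.
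\end{rema}

\end{document}
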